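# Reconfiguration of Independent Transversals: Short Paths and an Exponential Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wdowinski proved that the independent transversals of a graph with $n$ parts are connected by single-vertex moves under either of two conditions: every union of $k$ parts has total domination number at least $2k+1$, or every such union has independence domination number at least $k+1$. He asked how long the connecting paths must be and whether they can be found efficiently. We answer the second question in the negative. There are forests of maximum degree $3$ that satisfy his second condition and require $\Omega(1.27^n)$ moves.

We also show that raising either condition by a constant factor gives short paths in every graph. The diameter is $O(n\log n)$ if the total domination number is at least $3k$, and $O(n^2)$ if the independence domination number is at least $2k+1$. The earlier polynomial bound under a domination condition, due to Hajebi and Haxell, needs claws of bounded size, and its exponent depends on that size.

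## 1 Introduction

**Background.** Let $G$ be a graph whose vertices are partitioned into non-empty parts $V_1,\dots,V_n$. An *independent transversal* is an independent set with exactly one vertex in each part. A *move* takes an independent transversal $T$ and a vertex $v\notin T$ with no neighbor in $T$, and substitutes $v$ for the vertex of $T$ in the same part. Moves are reversible. They are the edges of the *reconfiguration graph*, whose nodes are the independent transversals.

For $I\subseteq[n]$, write $V_I=\bigcup_{i\in I}V_i$. A set $D\subseteq V(G)$ *dominates* a set $W$ if every vertex of $W$ has a neighbor in $D$. The *total domination number* $\gamma(W)$ is the least size of such a set $D$, or $\infty$ if there is none. The *independence domination number* $\iota(W)$ is the maximum of $\gamma(J)$ over the independent sets $J\subseteq W$.

An independent transversal exists if $\gamma(V_I)\ge 2|I|-1$ for all non-empty $I$, by a theorem of Haxell [9, 10]. It also exists if $\iota(V_I)\ge |I|$ for all $I$, by a theorem of Aharoni and Haxell [1]. Buys, Kang and Ozeki [4] showed that the reconfiguration graph is connected when $G$ has maximum degree $\Delta$ and all parts have size at least $2\Delta+1$. Wdowinski [11] (see also [8]) proved connectivity under either of the following conditions:

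- **(a)** $\gamma(V_I)\ge 2|I|+1$ for every non-empty $I\subseteq[n]$;
- **(b)** $\iota(V_I)\ge |I|+1$ for every non-empty $I\subseteq[n]$.

He asked about the diameter of the reconfiguration graph, and whether reconfiguration paths can be found efficiently.

Two partial answers are known. Hajebi and Haxell [8], building on [7], considered graphs in which no vertex has $r$ independent neighbors in distinct parts. They find a path in polynomial time when $\gamma(V_I)>(2+\varepsilon)|I|$ for all non-empty $I$, with an exponent that depends on $r$ and $\varepsilon$. Cames van Batenburg, Haxell, Kang and Wdowinski [5] proved that the diameter is at most $2n-1$ when all parts have size at least $4\Delta$. Neither result applies under a domination condition alone.

**Our Contribution.** Our first result shows that Wdowinski's theorem cannot be made efficient.

**Theorem 1.** *For every even $n\ge4$, there is a forest of maximum degree at most $3$, partitioned into $n$ parts of size at most $3$, that satisfies condition (b) and whose reconfiguration graph has diameter $\Omega(1.27^n)$.*

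These reconfiguration graphs are connected, but no polynomial-time algorithm can write down the paths. Our other two results show that the diameter becomes small once the conditions are strengthened by a constant factor. They need no assumption on degrees or claws.

**Theorem 2.** *If $\gamma(V_I)\ge3|I|$ for every non-empty $I$, then the reconfiguration graph has diameter at most $2n(1+\log_{3/2}n)$. If $\gamma(V_I)\ge4|I|-1$ for every non-empty $I$, then its diameter is at most $2n$.*

**Theorem 3.** *If $\iota(V_I)\ge2|I|+1$ for every non-empty $I$, then the reconfiguration graph has diameter at most $n(n+1)$. If $\iota(V_I)\ge3|I|$ for every non-empty $I$, then its diameter is at most $2n$.*

A vertex dominates at most $\Delta$ vertices, so Theorem 2 gives diameter $O(n\log n)$ for parts of size $3\Delta$, uniformly in $\Delta$. Its second statement extends the linear bound of [5] from part sizes to domination numbers.

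The theorems also apply to hypergraph matchings of unbounded rank. Consider a hypergraph with $n$ players in which every edge consists of one player and $k$ resources. A perfect matching gives each player one edge, using no resource twice. A move gives one player a new edge whose resources are all unused. For a set $S$ of players, let $\tau(S)$ be the least number of resources meeting all edges of these players. Let $\nu(S)$ be the largest number of these edges with pairwise disjoint resource sets.

**Corollary 4.** *If $\tau(S)>k(3|S|-1)$ for every non-empty $S$, then any two perfect matchings are joined by at most $2n(1+\log_{3/2}n)$ moves. If $\nu(S)>2k|S|$ for every non-empty $S$, then they are joined by at most $n(n+1)$ moves.*

*Proof.* Take the hyperedges as the vertices of $G$, with one part per player, and join two of them when they share a resource. The resources of a set dominating $V_S$ meet every hyperedge in $V_S$, so $\gamma(V_S)\ge\tau(S)/k$. One hyperedge meets at most $k$ pairwise disjoint resource sets, so $\iota(V_S)\ge\nu(S)/k$. Now apply Theorems 2 and 3. ∎

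Our upper bounds are existential: we do not claim to find these paths in polynomial time. We also do not determine whether condition (a) itself forces a polynomial diameter.

Theorem 2 is proved in Sections 3 and 4, Theorem 3 in Section 5, and Theorem 1 in Section 6.

## 2 Preliminaries

We write $N(D)$ for the set of vertices with a neighbor in $D$. A *partial transversal* is an independent set $C$ with at most one vertex in each part. It *covers* the index $i$ if it meets $V_i$, and then $c_i$ denotes its vertex in $V_i$. Likewise, $t_i$ and $t_i'$ denote the vertices of independent transversals $T$ and $T'$ in $V_i$.

### 2.1 Guards and sweeps

Let $H_1,\dots,H_n$ be sets of vertices, which we call *guards*. The *dependency digraph* of a partial transversal $C$ has node set $[n]$. It has an arc $i\to j$ whenever $C$ covers $i$ and $c_i\in N(H_j)$. Loops are allowed and count as cycles. We call $C$ *acyclic* if this digraph has no directed cycle.

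In our applications, $H_j$ holds the vertices that must leave part $j$, and an arc $i\to j$ says that part $j$ has to move before part $i$. An acyclic partial transversal can then be installed in one *sweep*, in which each part moves at most once.

**Lemma 5.** *Let $T$ be an independent transversal, and let $C$ be an acyclic partial transversal covering the index set $K$. Suppose that for every $j$ with $t_j\in N(C)$, we have $j\in K$ and $t_j\in H_j$. Then at most $|K|$ moves transform $T$ into $C\cup\{t_j:j\notin K\}$.*

*Proof.* Order $K$ so that $j$ precedes $i$ for every arc $i\to j$ inside $K$. In this order, replace $t_i$ by $c_i$, doing nothing if they are equal.

Consider the turn of $i$. The vertex $c_i$ has no neighbor in $C$. If $c_i$ is adjacent to $t_j$, then $j\in K$ and $i\to j$ is an arc, so $t_j$ has already been replaced by $c_j$. Hence $c_i$ has no neighbor in the current transversal. ∎

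### 2.2 Two ways of using sweeps

Fix independent transversals $T$ and $T'$. The first way is to sweep both to one intermediate transversal, as is done in [5] for parts of size $4\Delta$. The next lemma is immediate from Lemma 5.

**Lemma 6.** *Let $H_i=\{t_i,t_i'\}$ for all $i$. If there is an acyclic independent transversal, then $T$ and $T'$ are at distance at most $2n$.*

The second way is to shrink the set of parts where $T$ and $T'$ differ. As in [4, 8], both transversals make the same moves on the parts where they agree. Define

$$
U=\{i:t_i\ne t_i'\},\qquad D=\{t_i,t_i':i\in U\},\qquad
H_i=\begin{cases}\emptyset&\text{if } i\in U,\\ \{t_i\}&\text{if } i\notin U.\end{cases}\tag{1}
$$

**Lemma 7.** *In the setting (1), let $C$ be an acyclic partial transversal that is disjoint from $N(D)$. Suppose that $C$ covers all indices outside $U$ and exactly $k$ indices in $U$. Then at most $2(n-|U|+k)$ moves in total transform $T$ and $T'$ into two independent transversals that differ in $|U|-k$ parts.*

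*Proof.* If $t_j$ or $t_j'$ lies in $N(C)$, then $j\notin U$. In that case $C$ covers $j$ and $t_j=t_j'\in H_j$. So Lemma 5 applies to both $T$ and $T'$. The two results agree exactly on the indices covered by $C$. ∎

## 3 A Local Search for Acyclic Transversals

Haxell's alternating tree argument [9] modifies a transversal by legal moves, but its termination proof allows exponentially many of them. We therefore run the search on an auxiliary partial transversal $C$ and keep $C$ acyclic throughout. However long the search takes, its outcome costs only one sweep.

To preserve acyclicity, we add a second kind of layer to the alternating tree. These layers close the explored set of parts under incoming arcs of the dependency digraph. The organization into a stack, with a signature vector to measure progress, follows the local searches for restricted max-min allocation [2, 3, 6].

Fix arbitrary guards $H_1,\dots,H_n$ and an arbitrary vertex set $D$. Call a partial transversal *admissible* if it is acyclic and disjoint from $N(D)$.

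**Lemma 8.** *Let $C$ be admissible, and let $R\neq\emptyset$ be the set of indices that it does not cover. Then one of the following holds.*

1. *Some admissible partial transversal covers all indices outside $R$ and exactly one index in $R$.*
2. *There is a set $I$ with $R\subseteq I\subseteq[n]$ such that*
$$\gamma(V_I)\le |D|+\sum_{i\in I}|H_i|+2|I\setminus R|.$$

We describe the search here and prove the lemma in Section 4.

The state consists of $C$ and a stack of layers $(L_1,\dots,L_\ell)$, which is initially empty. A layer $L_j$ is a pair $(A_j,B_j)$, where $A_j$ is a set of vertices and $B_j\subseteq C$ is its set of *blocking vertices*. There are two kinds of layers.

- The *guard layer of an index $i$* has $A_j=H_i$.
- A *request layer* has $A_j=\{x\}$ for a vertex $x$ that we would like to put into $C$. It is *unblocked* if $B_j=\emptyset$.

Let $A_{\le j}$ and $B_{\le j}$ denote the unions over the first $j$ layers. Let $I_j$ consist of $R$ and the indices covered by $B_{\le j}$. In particular, $I_0=R$.

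The search calls COLLAPSE when the top layer is an unblocked request layer, and BUILD otherwise.

### 3.1 Building phase

To *push* a set $A$ means to put the layer $\bigl(A,\,(C\cap N(A))\setminus B_{\le\ell}\bigr)$ on top of the stack.

> **BUILD**
>
> 1. If some $i\in I_\ell$ has no guard layer in the stack, push $H_i$ as the guard layer of $i$.
> 2. Otherwise, if there is a vertex $x\in V_{I_\ell}\setminus N(D\cup A_{\le\ell}\cup B_{\le\ell})$, push $\{x\}$ as a request layer.
> 3. Otherwise, stop and output $I_\ell$.

### 3.2 Collapse phase

> **COLLAPSE**
>
> Let the top layer be $(\{x\},\emptyset)$, and let $V_i$ be the part containing $x$.
>
> 1. If $i\in R$, stop and output $C\cup\{x\}$.
> 2. Otherwise, let $t<\ell$ be such that $c_i\in B_t$. Remove all layers above $L_t$, remove $c_i$ from $B_t$, and replace $c_i$ by $x$ in $C$.

## 4 Analysis of the Local Search

### 4.1 Some invariants

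| | |
|---|---|
| Invariant 1 | $C$ is admissible and covers exactly the indices outside $R$. |
| Invariant 2 | $B_j=(C\cap N(A_j))\setminus B_{\le j-1}$ for every $j$. |
| Invariant 3 | If $L_j$ is the guard layer of $i$, then $i\in I_{j-1}$. No index has two guard layers. |
| Invariant 4 | If $L_j$ is a request layer with $A_j=\{x\}$, then $x\in V_{I_{j-1}}\setminus N(D\cup A_{\le j-1}\cup B_{\le j-1})$, and every index in $I_{j-1}$ has its guard layer below $L_j$. |
| Invariant 5 | Only the top layer can be an unblocked request layer. |

Invariant 2 implies that the sets $B_j$ are disjoint and that

$$B_{\le j}=C\cap N(A_{\le j})\quad\text{for every } j.\tag{2}$$

Invariant 4 ensures that the index $t$ in COLLAPSE exists.

**Lemma 9.** *BUILD and COLLAPSE maintain the invariants. If COLLAPSE stops, its output is admissible.*

*Proof.* The invariants hold initially, and BUILD preserves them by its definition.

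Consider a call to COLLAPSE, and put $I=I_{\ell-1}$, so that $i\in I$. Let $C'$ be obtained from $C$ by inserting $x$ and removing $c_i$ if it exists.

By Invariant 2 and $B_\ell=\emptyset$, every neighbor of $x$ in $C$ lies in $B_{\le\ell-1}$. By Invariant 4, $x$ has no neighbor in $B_{\le\ell-1}$ or in $D$. So $C'$ is a partial transversal disjoint from $N(D)$.

Next we show that $C'$ is acyclic. By Invariant 4, $H_j\subseteq A_{\le\ell-1}$ for every $j\in I$. This has two consequences for the dependency digraph of $C'$.

- *Every arc leaving $i$ ends outside $I$.* This holds because $x\notin N(A_{\le\ell-1})$.
- *No arc enters $I$ from outside.* Suppose that $h\to j$ is an arc with $j\in I$ and $h\ne i$. Then $c_h\in C\cap N(A_{\le\ell-1})$. By (2), $c_h\in B_{\le\ell-1}$, so $h\in I$.

Hence no directed cycle passes through $i$. A cycle avoiding $i$ would also be a cycle for $C$, since only the arcs leaving $i$ have changed. So $C'$ is admissible. This proves the claim about the output, and also Invariant 1 after step 2.

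It remains to check the other invariants after step 2. For $j\le t$, we have $x\notin N(A_j)$. For $j<t$, we have $c_i\notin N(A_j)$, by (2) and $c_i\in B_t$. So deleting $c_i$ from $B_t$ restores Invariant 2. For $j\le t$, Invariants 3 and 4 involve only $A_j$ and the layers below $L_j$, which are unchanged. Finally, the only remaining layer that changed is $L_t$, and it is now on top. This gives Invariant 5. ∎

### 4.2 Termination and the dominating set

*Proof of Lemma 8.* The stack contains at most $n$ guard layers. The sets $B_j$ are disjoint subsets of $C$, so by Invariant 5 it contains at most $|C|+1$ request layers. Hence the *signature* $(|B_1|,\dots,|B_\ell|,\infty)$ takes finitely many values.

A push replaces the entry $\infty$ by a finite number. Step 2 of COLLAPSE keeps the first $t-1$ entries and lowers the $t$-th. Thus the signature decreases lexicographically at every step, and the search stops.

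If it stops in COLLAPSE, the first outcome holds by Lemma 9. Suppose that it stops in BUILD with output $I=I_\ell$. Then $D\cup A_{\le\ell}\cup B_{\le\ell}$ dominates $V_I$. We count this set.

- We have $|B_{\le\ell}|=|I\setminus R|$.
- The guard layers contribute at most $\sum_{i\in I}|H_i|$ vertices to $A_{\le\ell}$, by Invariant 3.
- No request layer is unblocked, by Invariant 5 and because BUILD was called. So the request layers contribute at most $|B_{\le\ell}|=|I\setminus R|$ vertices.

Adding these bounds and $|D|$ gives the second outcome. ∎

### 4.3 Geometric decrease in the number of differing parts

*Proof of Theorem 2.* Assume that $\gamma(V_I)\ge3|I|$ for all non-empty $I$. Let $T\ne T'$ be independent transversals. Use the setting (1), and put $u=|U|$. The partial transversal $T\cap T'$ has no neighbor in $T\cup T'$, so it is admissible. It covers all indices outside $U$.

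Suppose that an admissible $C$ covers all indices outside $U$ and exactly $k<u/3$ indices in $U$. Its set $R$ of uncovered indices has size $u-k>0$, and $H_i=\emptyset$ for $i\in R$. The second outcome of Lemma 8 would give a non-empty set $I$ with

$$
\gamma(V_I)\le 2u+3|I\setminus R|=3|I|-(u-3k)<3|I|,
$$

contrary to the assumption. So the first outcome holds, and we can increase $k$ by one.

Repeating this step, we reach $k\ge u/3$. By Lemma 7, at most $2n$ moves produce two independent transversals that differ in at most $2u/3$ parts. After at most $1+\log_{3/2}n$ such rounds, the two transversals coincide. Since moves are reversible, the first statement follows.

Now assume that $\gamma(V_I)\ge4|I|-1$ for all non-empty $I$. Take $D=\emptyset$ and $H_i=\{t_i,t_i'\}$. The second outcome of Lemma 8 would give

$$\gamma(V_I)\le2|I|+2(|I|-1)=4|I|-2,$$

so it never occurs. Starting from $C=\emptyset$, we apply the lemma $n$ times and obtain an acyclic independent transversal. Lemma 6 completes the proof. ∎

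## 5 Short Paths from Independence Domination

For Theorem 3, we obtain acyclicity from Sperner's lemma. Consider the simplex with corner set $[m]$. The *support* of a point is the set of corners of the smallest face containing it. We use the economically hierarchic triangulations of Aharoni and Haxell.

**Lemma 10 ([1]).** *For every $m$, the simplex with corner set $[m]$ has a triangulation with the following properties.*

1. *Of the supports of any two adjacent points of the triangulation, one contains the other.*
2. *A point with support $S$ is adjacent to at most $|S|-1$ points whose supports are proper subsets of $S$.*

The labeling in the next proof is that of [1]. The additional observation is that the supports in the resulting simplex give an order for a sweep.

**Lemma 11.** *Let $W_1,\dots,W_m$ be disjoint sets of vertices, with guards $H_1,\dots,H_m$. Suppose that for every non-empty $S\subseteq[m]$ there is an independent set $J_S\subseteq\bigcup_{i\in S}W_i$ such that*

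1. *$J_S$ is disjoint from $N(H_i)$ for every $i\in S$, and*
2. *no set of at most $|S|-1$ vertices from $\bigcup_{\emptyset\ne S'\subsetneq S}J_{S'}$ dominates $J_S$.*

*Then $W_1,\dots,W_m$ have an acyclic independent transversal contained in $\bigcup_S J_S$.*

*Proof.* Label the points of the triangulation in Lemma 10 in order of increasing support size. Give a point with support $S$ a vertex of $J_S$ that is not adjacent in $G$ to the label of any neighboring point with smaller support. Such a vertex exists by Lemma 10(2) and hypothesis 2.

Adjacent points then never have adjacent labels. If their supports differ, this follows from Lemma 10(1) and the labeling rule. If their supports are equal, both labels lie in the same independent set $J_S$.

Color a point $i$ if its label lies in $W_i$. Every point has a color from its support. By Sperner's lemma, some simplex of the triangulation has all $m$ colors. Let $c_i$ and $S_i$ be the label and the support of its point of color $i$. Then $\{c_1,\dots,c_m\}$ is an independent transversal, and $i\in S_i$ for every $i$.

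Suppose that $i\to j$ is an arc. Since $c_i\in J_{S_i}\cap N(H_j)$, hypothesis 1 gives $j\notin S_i$. But $j\in S_j$, so Lemma 10(1) gives $S_i\subsetneq S_j$. Supports thus grow strictly along arcs, and there is no directed cycle. ∎

*Proof of Theorem 3.* Assume that $\iota(V_I)\ge2|I|+1$ for all non-empty $I$. Let $T\ne T'$ be independent transversals, use the setting (1), and put $u=|U|$. We apply Lemma 11 to the merged part $W_0=V_U$, with guard $H_0=\emptyset$, and the parts $W_i=V_i$ for $i\notin U$, with guards $H_i=\{t_i\}$.

If $0\notin S$, let $J_S=\{t_i:i\in S\}$. Both hypotheses of Lemma 11 hold, because all vertices involved lie in the independent set $T$.

If $0\in S$, put $I=U\cup(S\setminus\{0\})$. Choose an independent set $J\subseteq V_I$ with
$$\gamma(J)\ge 2|I|+1=2u+2(|S|-1)+1.$$
Let $J_S=J\setminus N\bigl(D\cup\bigcup_{i\in S}H_i\bigr)$. Hypothesis 1 holds by construction. If at most $|S|-1$ vertices dominated $J_S$, then together with $D$ and the guards they would dominate $J$. This would use at most $2u+2(|S|-1)$ vertices, which is impossible. So hypothesis 2 holds as well.

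Every $J_S$ is disjoint from $N(D)$. Lemma 11 therefore yields a partial transversal as in Lemma 7 with $k=1$. So at most $2(n-u+1)$ moves reduce the number of differing parts from $u$ to $u-1$. Summing over $u=1,\dots,n$ gives the bound $n(n+1)$.

Now assume that $\iota(V_I)\ge3|I|$ for all non-empty $I$. Take $W_i=V_i$ and $H_i=\{t_i,t_i'\}$. For each non-empty $S$, choose an independent set $J\subseteq V_S$ with $\gamma(J)\ge3|S|$, and let $J_S=J\setminus N(\bigcup_{i\in S}H_i)$. The guards contain at most $2|S|$ vertices, so $\gamma(J_S)\ge|S|$. Lemmas 11 and 6 give the bound $2n$. ∎

## 6 An Exponential Lower Bound

We encode a bounded-degree variant of the Chinese rings puzzle.

### 6.1 The construction

Let $n=2m$ with $m\ge2$. For each $s\in[m]$, create two parts

$$K_s=\{k_s^0,k_s^1,e_s\},\qquad Z_s=\{z_s^0,z_s^1\}.$$

Add the edges

$$k_s^0z_s^1,\qquad k_s^1z_s^0,\qquad e_sz_{s-1}^0,\qquad e_sz_{s-2}^1,\qquad e_sz_{s-3}^1,$$

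omitting any edge with a subscript smaller than $1$.

The maximum degree is at most $3$. To see that the graph is a forest, delete the leaves $k_s^0,k_s^1$, and then the vertices $z_s^0$, which now have degree at most $1$. The remaining edges lie on the path $e_3,z_1^1,e_4,z_2^1,e_5,\dots$

**Lemma 12.** *The construction satisfies condition (b).*

*Proof.* Let $I$ be a non-empty collection of parts. Put

$$P=\{s:K_s\in I\},\qquad Q=\{s:Z_s\in I,\ K_s\notin I\}.$$

Then $|I|\le2|P|+|Q|$. Define

$$
J=\{k_s^0,k_s^1:s\in P\}\cup\{z_s^0:s\in Q\}\cup\{w\},
$$

where $w=z_q^1$ with $q=\max Q$ if $Q\neq\emptyset$, and $w=e_p$ with $p=\min P$ if $Q=\emptyset$. Then $J\subseteq V_I$ and $|J|\ge|I|+1$.

The neighborhoods of the vertices of $J$ are as follows:

- $N(k_s^a)=\{z_s^{1-a}\}$ for $s\in P$ and $a\in\{0,1\}$;
- $N(z_s^0)\subseteq\{k_s^1,e_{s+1}\}$ for $s\in Q$;
- $N(w)\subseteq\{k_q^0,e_{q+2},e_{q+3}\}$ if $Q\ne\emptyset$;
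- $N(w)\subseteq\bigcup_{s<p}Z_s$ if $Q=\emptyset$.

None of these sets meets $J$, because $P\cap Q=\emptyset$ and $J$ contains a vertex $e_s$ only when $Q=\emptyset$. So $J$ is independent. The sets are also pairwise disjoint, by the maximality of $q$ or the minimality of $p$. Hence any vertex dominates at most one member of $J$, and $\gamma(J)\ge|J|\ge|I|+1$. ∎

### 6.2 Bounding the number of moves

In an independent transversal, say that *bit $s$ equals $a$* if the transversal contains $z_s^a$. A move in $Z_s$ is a *flip of $s$*.

During a flip of $s$, the chosen vertex of $K_s$ is adjacent to neither $z_s^0$ nor $z_s^1$, so it is $e_s$. Therefore, as far as these bits exist,

$$
\text{during a flip of } s,\text{ bit } s-1 \text{ equals } 1,\text{ and bits } s-2 \text{ and } s-3 \text{ equal } 0.\tag{3}
$$

Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

**Lemma 13.** *In any sequence of moves, the positions of a flip of $s$ and a flip of $s+1$ differ by at least $F_{s+1}$. The positions of a flip of $s$ and a flip of $s+2$ differ by at least $F_s$.*

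*Proof.* We use induction on $s$. For $s=1$, both bounds equal $1$ and are trivial.

Let $s\ge2$. By (3), bit $s-1$ equals $1$ during a flip of $s$, and it equals $0$ during a flip of $s+1$ or $s+2$. So in both cases there is a flip of $s-1$ between the two given flips.

By induction, this intermediate flip is at distance at least $F_s$ from the flip of $s$. This proves the second statement. In the first statement, it is also at distance at least $F_{s-1}$ from the flip of $s+1$. The total distance is then at least $F_s+F_{s-1}=F_{s+1}$. ∎

*Proof of Theorem 1.* The construction satisfies condition (b) by Lemma 12. The sets

$$T=\{k_s^0,z_s^0:s\in[m]\},\qquad T'=\{k_s^1,z_s^1:s\in[m]\}$$

are independent transversals. Every sequence of moves from $T$ to $T'$ contains a flip of $m-1$ and a flip of $m$. By Lemma 13, its length is at least $F_m=\Omega(\varphi^{n/2})$, where $\varphi=(1+\sqrt5)/2$. Since $\sqrt\varphi>1.27$, the theorem follows. ∎

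## References

[1] R. Aharoni and P. Haxell. Hall's theorem for hypergraphs. *Journal of Graph Theory*, 35(2):83–88, 2000.

[2] C. Annamalai, C. Kalaitzis, and O. Svensson. Combinatorial algorithm for restricted max-min fair allocation. *ACM Transactions on Algorithms*, 13(3), 2017.

[3] A. Asadpour, U. Feige, and A. Saberi. Santa Claus meets hypergraph matchings. *ACM Transactions on Algorithms*, 8(3), 2012.

[4] P. Buys, R. J. Kang, and K. Ozeki. Reconfiguration of independent transversals. *Random Structures & Algorithms*, 67(1):e70025, 2025.

[5] W. Cames van Batenburg, P. Haxell, R. J. Kang, and R. Wdowinski. Supersaturation and reconfiguration diameter of independent transversals. arXiv:2611.21966, 2026.

[6] S.-W. Cheng and Y. Mao. Restricted max-min allocation: approximation and integrality gap. In *Proceedings of ICALP*, 2019.

[7] A. Graf and P. Haxell. Finding independent transversals efficiently. *Combinatorics, Probability and Computing*, 29(5), 2020.

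[8] S. Hajebi and P. Haxell. Efficient reconfiguration of independent transversals. arXiv:2611.18474, 2026.

[9] P. Haxell. A condition for matchability in hypergraphs. *Graphs and Combinatorics*, 11(3):245–248, 1995.

[10] P. Haxell. A note on vertex list colouring. *Combinatorics, Probability and Computing*, 10(4):345–347, 2001.

[11] R. Wdowinski. Hall's theorem for reconfigurations and higher dimensional topological connectedness. Preprint, 2025.
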